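\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[inner=2.3cm,outer=2.3cm,bottom=3.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
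\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\bord}{\overline{\operatorname{ord}}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\lr}[1]{\langle #1 \rangle}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{An explicit uniform Chevalley Theorem for normal domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an explicit constant in the uniform Chevalley theorem for every excellent normal local domain, in equal or mixed characteristic. It depends only on the multiplicity and on one invariant of a generic surface section, and it is asymptotically sharp for each multiplicity. The main tool is a lower bound for intersection numbers of curves on a normal surface in terms of trace ideals.
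\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m)$ be a complete local domain. By a theorem of Chevalley \cite{Che43}, the symbolic powers of a prime $Q$ eventually lie in any given power of $\m$. Huneke, Katz, and Validashti proved that this happens at a linear rate that does not depend on the prime: there is a constant $C$ such that $Q^{(Cn)}\subseteq \m^n$ for all $Q$ and all $n$ \cite[Theorem 2.3]{HKV09}. This uniform Chevalley theorem rests on a theorem of Izumi \cite{Izu85} and Rees \cite{Ree89}, which bounds the multiplicity of $R/fR$ by a constant times the order of $f$. In their arguments, and in later refinements such as \cite{BFJ14}, the constant is read off from intersection numbers on a suitable birational model. No a priori bound for it results.

Explicit values are available for special classes of rings. For regular rings one can take $C=1$, by the Zariski--Nagata theorem. For graded direct summands of polynomial rings, the largest degree of a generator works for all homogeneous primes. This was shown over a perfect field in \cite{DDGHN}, and in mixed characteristic by De Stefani, Grifo, and Jeffries \cite{DGJ22}, who single out the search for explicit constants as a difficult problem. Polstra \cite{Pol24} treats standard graded normal domains. For strongly $F$-regular rings and for singularities of klt type, Luo and Polstra \cite{LP26} give bounds in terms of the $F$-signature; see also \cite{Li18}. As far as we know, no such bound was available for a general normal singularity, even for a complex hypersurface. The multiplicity alone cannot give one: in $\ZZ_p[[x,y]]/(xy-p^N)$, the element $x$ has order one and lies in $(x,p)^{(N)}$.

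In this article we show that one further invariant is enough, for all normal rings. Let $R$ have dimension $d\geq 2$. Let $T$ be the completion of the quotient of $R$ by $d-2$ generic elements of $\m$, and let $S$ be the normalization of $T$. We write $\theta(R)$ for the least integer $\theta\geq 0$ such that $\m^\theta$ is contained in the integral closure of the trace ideal $DD^{-1}$ for every divisorial ideal $D$ of $S$. This number is always finite.

\begin{theoremx}[Theorems \ref{THM Izumi} and \ref{main THM}]\label{THMX A}
Let $(R,\m)$ be an excellent normal local domain of dimension at least two and multiplicity $e$, and set
\[
C=\bigl(2\theta(R)+2\bigr)^{e-1}.
\]
Then $Q^{(Cn)}\subseteq \ov{\m^n}$ for all prime ideals $Q$ and all $n\geq 1$. If $R$ is Cohen--Macaulay, and $\delta$ is the $\delta$-invariant of its generic curve section, then $Q^{(C(n+\delta))}\subseteq \m^n$.
\end{theoremx}

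The same $C$ works in the theorem of Izumi and Rees. There is no assumption on the characteristic, the residue field, or the type of singularity. The constant cannot be substantially lowered. For all $e,s\geq 2$ there is a normal surface singularity of multiplicity $e$, with $\theta(R)\leq s$, for which no constant smaller than $(2s-3)^{e-1}$ works (Example \ref{Example sharp}).

The number $\theta(R)$ can be bounded directly from the equations of $R$. If $R$ is a quotient of a power series ring over a field or a complete discrete valuation ring, then $\theta(R)\leq s$ as soon as $\m^s$ lies in the integral closure of the Jacobian ideal of $T$ (Theorem \ref{THM Jacobian}). Such an $s$ exists whenever $R$ is smooth over the base in codimension one. Combined with B\'ezout's theorem, this gives a Zariski--Nagata theorem for singular varieties whose constant depends only on the size of the equations. For a single variety, the existence of some constant is due to Polstra \cite{Pol24}.

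\begin{theoremx}[Corollary \ref{Coroll degree}]
Let $k$ be a perfect field, and let $R=k[y_1,\ldots,y_N]/I$ be a normal domain of dimension $d\geq 2$, where $I$ is generated in degrees at most $\Delta$, with $\Delta\geq 2$. Set $C=(2N^2\Delta^N)^{\Delta^{N-d}}$. Then $P^{(Cn)}R_Q\subseteq \ov{Q^nR_Q}$ for all primes $P\subseteq Q$ and all $n\geq 1$.
\end{theoremx}

We note two limitations. For rings that are not Cohen--Macaulay, our explicit containments are in $\ov{\m^n}$ rather than in $\m^n$. For the direct summands of \cite{DDGHN,DGJ22}, the constants found there are usually much smaller than ours.

The reduction to surfaces, and the comparison of valuations along an exceptional divisor, go back to Izumi and Rees. The new ingredient is Theorem \ref{THM intersection}: whenever a hyperplane section of $S$ is split into two curves, their intersection number in the sense of Mumford is at least $1/(2\theta+1)$. This is a quantitative form of the connectedness of the punctured spectrum of $S$. To prove it, we show that if the intersection number is too small, then some multiple of one of the two curves has a trace ideal that is too deep.

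Section \ref{Section surfaces} deals with surfaces, and Section \ref{Section main} with rings of any dimension. Section \ref{Section Jacobian} contains the comparison with the Jacobian ideal, an effective form of the uniform symbolic topology theorem of \cite{HKV09} for isolated singularities, and examples.

\section{Trace ideals on normal surfaces}\label{Section surfaces}

For an ideal $\q$ of a local ring, let $\ord_\q(f)=\sup\{n \mid f\in\q^n\}$ and $\bord_\q(f)=\lim_j \ord_\q(f^j)/j$. Recall that $f\in\ov{\q^n}$ if and only if $\bord_\q(f)\geq n$, and that $\bord_\q(f)$ is the minimum of $v(f)/v(\q)$ over the Rees valuations $v$ of $\q$ \cite[Chapters 6 and 10]{HS06}. We write $e(\q;M)$ for the Hilbert--Samuel multiplicity of a module $M$, taken in dimension $\dim M$.

\begin{setting}\label{surface setting}
Let $(S,\n,\kappa)$ be a complete normal local domain of dimension two with infinite residue field, and let $\q$ be an $\n$-primary ideal.
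\end{setting}

For a Weil divisor $B$ on $\Spec S$, let $S(B)$ be the fractional ideal of all $h$ with $\dv h+B\geq 0$. Every divisorial fractional ideal $D$ is of this form, and its trace ideal is $\tr(D)=DD^{-1}$.

\begin{definition}\label{Defn theta}
In Setting \ref{surface setting}, we let $\theta(S,\q)$ be the least integer $\theta\geq 0$ such that $\q^\theta\subseteq\ov{\tr(D)}$ for every divisorial fractional ideal $D$ of $S$.
\end{definition}

We recall the intersection theory that we need; see \cite{Mum61,Lip69}. A resolution will be a projective birational map $Y\to\Spec S$ with $Y$ regular and $\q\cO_Y=\cO_Y(-Z)$ invertible. Resolutions exist, and any given nonzero ideal sheaf on one of them becomes invertible on a higher one \cite{Lip78}. A prime divisor on $Y$ is exceptional if it lies over $\n$, and horizontal otherwise. Since $S$ is complete, a horizontal prime divisor is the spectrum of a local ring.

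Two divisors on $Y$ with no common horizontal component have an integer intersection number, with lengths and degrees measured over $\kappa$. It is symmetric and bilinear, and it is nonnegative for effective divisors with no common component. A principal divisor has intersection number zero with every exceptional curve. The exceptional locus is connected, the intersection form on exceptional divisors is negative definite, and $e(\q;S)=-Z^2$.

Let $B$ be a Weil divisor on $\Spec S$, with strict transform $\wt{B}$. Its Mumford pullback $B^*$ is the unique $\QQ$-divisor such that $B^*-\wt{B}$ is exceptional and $B^*\cdot E=0$ for all exceptional curves $E$. It is compatible with pullback to higher resolutions, and $(\dv h)^*=\dv_Y h$. If $B$ and $B'$ have no common component, we set
\[
\lr{B,B'}=B^*\cdot B'^*=\wt{B}\cdot B'^*\in\QQ .
\]
This does not depend on $Y$, and it is an integer when $B'$ is principal. If $f,\ell$ is a system of parameters of $S$, then $\lr{\dv f,\dv \ell}=e(\ell;S/fS)$.

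The following lemma is standard.

\begin{lemma}\label{Lemma maximum}
Let $Y$ be a resolution.
\begin{enumerate}
\item Let $G$ be an exceptional $\QQ$-divisor. If $G\cdot E\leq 0$ for every exceptional curve $E$ whose coefficient in $G$ is negative, then $G\geq 0$.
\item If $B$ is effective and nonzero, then every exceptional curve has positive coefficient in $B^*$. In particular, $\lr{B,B'}>0$ if $B'$ is effective, nonzero, and has no component in common with $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write $G=G^+-G^-$, with $G^+$ and $G^-$ effective and without common components. Then $(G^-)^2=G^+\cdot G^- - G\cdot G^-\geq 0$, so $G^-=0$.

For (2), let $G=B^*-\wt{B}$. We have $G\cdot E=-\wt{B}\cdot E\leq 0$ for all $E$, with strict inequality for some $E$. Thus $G$ is nonzero, and it is effective by (1). If some exceptional curve were missing from $G$, then by connectedness one such curve $E$ would meet $G$. This would give $G\cdot E>0$.
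\end{proof}

\begin{proposition}\label{Prop finite}
In Setting \ref{surface setting}, the number $\theta(S,\q)$ is finite.
\end{proposition}

\begin{proof}
Fix a resolution $Y$ and a very ample line bundle $\mathcal{A}$ on it. By Fujita vanishing over a Noetherian ring \cite[Theorem 1.5]{Kee03}, there is $a$ such that $H^1(Y,\mathcal{A}^a\otimes\mathcal{N})=0$ for every nef line bundle $\mathcal{N}$. By Castelnuovo--Mumford regularity, each $\mathcal{A}^{a+1}\otimes\mathcal{N}$ is then globally generated. So there is $b$ such that any line bundle of degree at least $b$ on all exceptional curves is globally generated.

Let $c$ be the absolute value of the determinant of the intersection form, and let $D=S(B)$. We can choose exceptional divisors $W_1$ and $W_2$ such that $\wt{B}-W_1$ and $-\wt{B}-W_2$ have degrees between $b$ and $b+c$ on every exceptional curve. Their global sections lie in $D$ and in $D^{-1}$, respectively. Therefore $\tr(D)\cO_Y\supseteq\cO_Y(-W_1-W_2)$. The degrees of $W_1+W_2$ are bounded independently of $B$, so only finitely many such sums occur. Any $\theta$ for which $\theta Z$ dominates all of them satisfies $\q^\theta\subseteq\ov{\tr(D)}$.
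\end{proof}

We now come to the key estimate.

\begin{theorem}\label{THM intersection}
Assume Setting \ref{surface setting}, and let $\theta=\theta(S,\q)$. Let $0\neq\ell\in\q$, and suppose that $\dv\ell=H'+H''$, where $H'$ and $H''$ are nonzero effective divisors with no common component. Then
\[
\lr{H',H''}\geq\frac{1}{2\theta+1}.
\]
\end{theorem}

\begin{proof}
Set $H=\dv\ell$ and $\varepsilon=\lr{H',H''}$. By Lemma \ref{Lemma maximum} we have $\varepsilon>0$, and we may assume that $\varepsilon<1$. Let $\|\lambda\|$ denote the distance from a real number $\lambda$ to the nearest integer. We will show that
\begin{equation}\label{eq claim}
\|j\varepsilon\|\leq\theta\varepsilon \quad\text{for every integer } j.
\end{equation}
This suffices. Indeed, some multiple $j\varepsilon$ lies within $\varepsilon/2$ of $1/2$, and then \eqref{eq claim} gives $(1-\varepsilon)/2\leq\theta\varepsilon$.

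Choose a resolution $Y$ and $n\geq 1$ such that $nH'^*$ and $nH''^*$ are integral. After passing to a higher resolution, we may assume that
\[
\cO_Y(-nH'^*)+\cO_Y(-nH''^*)=\cO_Y(-M)
\]
for an effective divisor $M$. It is exceptional, because $H'$ and $H''$ have no common component. The divisors $A'=nH'^*-M$ and $A''=nH''^*-M$ are effective and have disjoint supports. We record three consequences.

First, let $E$ be an exceptional curve. Then $-M\cdot E=A'\cdot E=A''\cdot E$, and $E$ is not a component of both $A'$ and $A''$. Hence
\begin{equation}\label{eq nef}
-M\cdot E\geq 0 .
\end{equation}

Second, $\wt{H'}\cdot A''\geq 0$ and $\wt{H''}\cdot A'\geq 0$, and therefore
\begin{equation}\label{eq upper}
\wt{H}\cdot M\leq \wt{H'}\cdot nH''^*+\wt{H''}\cdot nH'^*=2n\varepsilon .
\end{equation}

Third, let $B$ be a prime divisor on $\Spec S$ that is not a component of $H$. Since $\wt{B}$ has only one closed point, it misses $A'$ or $A''$. Thus $\wt{B}\cdot M$ equals $n\lr{B,H'}$ or $n\lr{B,H''}$. The numbers $\lr{B,H'}$ and $\lr{B,H''}$ are nonnegative, and their sum $\lr{B,\dv\ell}$ is an integer. So each of them is at least $\|\lr{B,H''}\|$. As $\|\cdot\|$ is subadditive, we obtain
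\begin{equation}\label{eq lower}
\wt{B}\cdot M\geq n\,\|\lr{B,H''}\|
\end{equation}
for every effective divisor $B$ that has no component in common with $H$.

Now fix $j$, and let $D=S(-jH')$. Consider the finitely many valuations $v$ attached to the exceptional curves of $Y$ and to the components of $H$. Since $\kappa$ is infinite, we can choose $g_1\in D$ and $g_2\in D^{-1}$ such that $v(g_1)=v(D)$ and $v(g_2)=v(D^{-1})$ for all of them. The divisors
\[
B_1=\dv g_1-jH' \qquad\text{and}\qquad B_2=\dv g_2+jH'
\]
are effective, and have no component in common with $H$. Modulo $\ZZ$, we have $\lr{B_1,H''}\equiv -j\varepsilon$ and $\lr{B_2,H''}\equiv j\varepsilon$.

The element $g=g_1g_2$ satisfies $\dv g=B_1+B_2$. For every exceptional curve $E$ we have
\[
v_E(g)=v_E(\tr(D))\leq\theta\, v_E(\q)\leq\theta\, v_E(\ell).
\]
Since $\dv_Y g\cdot M=0$ and $\dv_Y\ell\cdot M=0$, the inequalities \eqref{eq lower}, \eqref{eq nef}, and \eqref{eq upper} give
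\begin{align*}
2n\|j\varepsilon\|\leq(\wt{B_1}+\wt{B_2})\cdot M
&=\sum_E v_E(g)\,(-M\cdot E)\\
&\leq\theta\sum_E v_E(\ell)\,(-M\cdot E)=\theta\,\wt{H}\cdot M\leq 2n\theta\varepsilon .
\end{align*}
This proves \eqref{eq claim}.
\end{proof}

\begin{theorem}\label{THM surface}
Assume Setting \ref{surface setting}, and let $\theta=\theta(S,\q)$. For every nonzero $f\in\n$,
\[
e(\q;S/fS)\leq(2\theta+2)^{e(\q;S)-1}\,\bord_\q(f).
\]
\end{theorem}

\begin{proof}
Fix a resolution $Y$, and write $\dv_Y f=F+\wt{\dv f}$ with $F$ exceptional. Note that $F\cdot E\leq 0$ for every exceptional curve $E$.

Since $\kappa$ is infinite, some $\ell\in\q$ generates $\q\cO_Y$ at each of the following finitely many points:
the generic points of the exceptional curves, the points that lie on two exceptional curves, and the closed points of $\wt{\dv f}$.
Let $H=\dv\ell$. Then $\dv_Y\ell=Z+\wt{H}$, the divisor $\wt{H}$ is disjoint from $\wt{\dv f}$, and each component of $\wt{H}$ meets exactly one exceptional curve.

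Let $E_1,\ldots,E_r$ be the exceptional curves that meet $\wt{H}$. All other exceptional curves $E$ satisfy $Z\cdot E=0$. Write $H=H_1+\cdots+H_r$, where $\wt{H_i}$ is the part of $\wt{H}$ that meets $E_i$. Let $m_i$ be the coefficient of $E_i$ in $Z$, and set
\[
e_i=m_i\,(\wt{H_i}\cdot E_i), \qquad a_i=v_{E_i}(f)/m_i .
\]
The $e_i$ are positive integers, and their sum is $\wt{H}\cdot Z=-Z^2=e(\q;S)$. We number the curves so that $a_1\leq\cdots\leq a_r$, and we put $\sigma_i=e_1a_1+\cdots+e_ia_i$. Then
\[
e(\q;S/fS)\leq e(\ell;S/fS)=\lr{H,\dv f}=\wt{H}\cdot F=\sigma_r .
\]
Lemma \ref{Lemma maximum} (1) applies to $F-a_1Z$. It shows that $F\geq a_1Z$, so that $\bord_\q(f)\geq a_1$.

Fix $i<r$, and let $H'=H_1+\cdots+H_i$ and $H''=H-H'$. Let $G$ be the exceptional part of $H''^*$. Since $H'^*+H''^*=Z+\wt{H}$ and $H'^*$ is effective, we have $G\leq Z$. Thus $F-a_{i+1}G$ has nonnegative coefficients along $E_{i+1},\ldots,E_r$. Every other exceptional curve $E$ satisfies $G\cdot E=-\wt{H''}\cdot E=0$, and so $(F-a_{i+1}G)\cdot E\leq 0$. Lemma \ref{Lemma maximum} (1) now gives $F\geq a_{i+1}G$. As $\wt{H'}$ and $\wt{H''}$ are disjoint, Theorem \ref{THM intersection} yields
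\[
\sigma_i=\wt{H'}\cdot F\geq a_{i+1}\,\wt{H'}\cdot G=a_{i+1}\lr{H',H''}\geq\frac{a_{i+1}}{2\theta+1}.
\]
It follows that
\[
\sigma_{i+1}=\sigma_i+e_{i+1}a_{i+1}\leq\bigl(1+(2\theta+1)e_{i+1}\bigr)\sigma_i\leq(2\theta+2)^{e_{i+1}}\sigma_i .
\]
Finally, $\sigma_1=e_1a_1\leq(2\theta+2)^{e_1-1}a_1$. Multiplying these inequalities completes the proof.
\end{proof}

\section{A uniform Chevalley Theorem}\label{Section main}

\begin{setting}\label{main setting}
Let $(R,\m,k)$ be an excellent normal local domain of dimension $d\geq 2$ and multiplicity $e$. Fix generators $y_j$ of $\m$. Let $t=(t_{ij})$ be a matrix of indeterminates with $d$ rows and one column for each generator. We set
\[
R(t)=R[t]_{\m R[t]}, \qquad x_i=\sum_j t_{ij}y_j \quad (1\leq i\leq d).
\]
The generic surface section $T$ is the completion of $R(t)/(x_3,\ldots,x_d)$. We let $S$ be the normalization of $T_{\rm red}$, and $\q=\m S$. The generic curve section is $\Gamma=R(t)/(x_2,\ldots,x_d)$.
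\end{setting}

The ring $R(t)$ is an excellent normal local domain with infinite residue field, and it is faithfully flat over $R$. The elements $x_1,\ldots,x_d$ generate a reduction of its maximal ideal $\m R(t)$ \cite[Chapter 8]{HS06}.

\begin{lemma}\label{Lemma section}
In Setting \ref{main setting}, the ring $T$ has dimension two, and its punctured spectrum is regular and irreducible. In particular, $(S,\q)$ is as in Setting \ref{surface setting}, and the map $T\to S$ has kernel and cokernel of finite length. Moreover, $e(\m;T)\leq e$.
\end{lemma}

\begin{proof}
A nonmaximal prime of $R(t)$ avoids some $y_j$. After inverting $y_j$, the elements $x_i$ can replace the $t_{ij}$ as polynomial variables over $R_{y_j}$. Hence, on the punctured spectrum of $R(t)$, the elements $x_3,\ldots,x_d$ form a regular sequence with normal quotient. They are part of a system of parameters, so $R(t)/(x_3,\ldots,x_d)$ has dimension two and regular punctured spectrum. By excellence, the same holds for $T$.

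The completion of $R(t)$ is a domain of dimension $d$. By Grothendieck's connectedness theorem \cite[Expos\'e XIII]{SGA2}, its quotient by $d-2$ elements has connected punctured spectrum. Being regular and connected, the punctured spectrum of $T$ is irreducible.

Finally, the higher Koszul homology of $x_3,\ldots,x_d$ on $R(t)$ has finite length. Serre's formula for multiplicities then gives
\[
e(\m;T)\leq e(x_1,x_2;T)=e(x_1,\ldots,x_d;R(t))=e. \qedhere
\]
\end{proof}

\begin{definition}
In Setting \ref{main setting}, we let $\theta(R)=\theta(S,\q)$.
\end{definition}

This number is finite by Proposition \ref{Prop finite}, and it does not change when $R$ is completed. Any choice of generators of $\m$ may be used in what follows.

\begin{lemma}\label{Lemma order}
Assume Setting \ref{main setting}. For every nonzero $f\in\m$ we have $\bord_\q(f)\leq\bord_\m(f)$. In particular, the image of $f$ in $S$ is nonzero.
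\end{lemma}

\begin{proof}
Let $v$ be a Rees valuation of $\m$ such that $v(f)=\bord_\m(f)\,v(\m)$. We may assume that $v(y_1)=v(\m)$. Let $\xi_j$ be the image of $y_j/y_1$ in the residue field of $v$. Since $R$ is universally catenary, the $\xi_j$ generate an extension of $k$ of transcendence degree $d-1$.

Let $K$ be the fraction field of $R$, and let $t'$ consist of all the variables except $t_{31},\ldots,t_{d1}$. Let $w$ be the Gauss extension of $v$ to $K(t')$, with valuation ring $V$. Consider the map of $R[t']$-algebras
\[
R[t]\longrightarrow V,\qquad t_{i1}\longmapsto-\sum_{j\neq 1}t_{ij}\,y_j/y_1\quad(3\leq i\leq d).
\]
It kills $x_3,\ldots,x_d$. The residues of the images of $t_{31},\ldots,t_{d1}$ are $d-2$ generic linear combinations of the $\xi_j$ with $j\neq 1$, so they are algebraically independent over $k(t')$. Hence every polynomial outside $\m R[t]$ maps to a unit.

We obtain a local homomorphism from $T$ to the completion of $V$, and $w$ restricts to $v$ on $R$. Thus $\bord_{\m T}(f)\leq v(f)/v(\m)$. The map $T\to S$ is finite with nilpotent kernel, so $\bord_\q(f)=\bord_{\m T}(f)$.
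\end{proof}

We can now prove an explicit version of the theorem of Izumi and Rees.

\begin{theorem}\label{THM Izumi}
Assume Setting \ref{main setting}, and let $C=(2\theta(R)+2)^{e-1}$. For every nonzero $f\in\m$,
\[
e(\m;R/fR)\leq C\cdot\bord_\m(f).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{Lemma order}, the ring $T/fT$ has dimension one. So $x_3,\ldots,x_d$ is part of a system of parameters of $R(t)/fR(t)$. Multiplicity does not decrease modulo a parameter, and hence $e(\m;R/fR)\leq e(\m;T/fT)$.

Let $\rho$ be the degree of the residue field extension of $T\to S$. By Lemma \ref{Lemma section},
\[
e(\m;T/fT)=\rho\, e(\q;S/fS)\qquad\text{and}\qquad \rho\, e(\q;S)=e(\m;T)\leq e .
\]
Theorem \ref{THM surface} and Lemma \ref{Lemma order} now give
\[
e(\m;R/fR)\leq\rho\,(2\theta(R)+2)^{e/\rho-1}\,\bord_\m(f).
\]
To conclude, note that $\rho\leq 2^{\rho-1}$, and that $(\rho-1)+(e/\rho-1)\leq e-1$ because $1\leq\rho\leq e$.
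\end{proof}

In order to remove integral closures we use the curve $\Gamma$. Suppose that $R$ is Cohen--Macaulay. Then so is $\Gamma$, and it is generically reduced by the first step in the proof of Lemma \ref{Lemma section}. Thus $\Gamma$ is reduced. We let $\ov{\Gamma}$ be its normalization, and $\delta=\len_\Gamma(\ov{\Gamma}/\Gamma)$.

\begin{lemma}\label{Lemma CM}
Assume Setting \ref{main setting}, and that $R$ is Cohen--Macaulay. Then $\ov{\m^{n+\delta}}\subseteq\m^n$ for all $n\geq 1$.
\end{lemma}

\begin{proof}
Let $0\neq f\in R$, and let $j$ be its order with respect to the ideal $(x)=(x_1,\ldots,x_d)$ of $R(t)$. We claim that $f\notin x_1^{j+1}\Gamma$.

Write $f=\Phi(x_1,\ldots,x_d)$, where $\Phi$ is a form of degree $j$ over $R(t)$ whose coefficients do not all lie in $(x)$. Let $g$ be a $d\times d$ matrix of new indeterminates, and set $t'=g^{-1}t$ and $x'=g^{-1}x$. Then $R(t,g)=R(t',g)$, and there is an $R$-algebra isomorphism $R(t')\cong R(t)$ that sends $x'$ to $x$. In $R(t,g)$ we have
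\[
f\equiv\Phi(g_{11},\ldots,g_{d1})\,x_1'^{\,j}\pmod{(x'_2,\ldots,x'_d)},
\]
and $\Phi(g_{11},\ldots,g_{d1})$ does not belong to $(x)=(x')$. Since $x'$ is a regular sequence, $f$ does not lie in the ideal $(x_1'^{\,j+1},x'_2,\ldots,x'_d)$ of $R(t,g)$. It therefore does not lie in the corresponding ideal of $R(t')$, which proves the claim.

Now let $f\in\ov{\m^{n+\delta}}$. We have $\m\ov{\Gamma}=x_1\ov{\Gamma}$ and $x_1^\delta\ov{\Gamma}\subseteq\Gamma$, so $f\in x_1^{n+\delta}\ov{\Gamma}\subseteq x_1^n\Gamma$. By the claim, $j\geq n$. Thus $f\in\m^nR(t)\cap R=\m^n$.
\end{proof}

\begin{theorem}\label{main THM}
Assume Setting \ref{main setting}, and let $C=(2\theta(R)+2)^{e-1}$. Let $Q$ be a prime ideal of $R$, and let $n\geq 1$.
\begin{enumerate}
\item Every $f\in Q^{(n)}$ satisfies $\bord_\m(f)\geq n/C$. In particular, $Q^{(Cn)}\subseteq\ov{\m^n}$.
\item If $R$ is Cohen--Macaulay, then $Q^{(C(\delta+1)n)}\subseteq Q^{(C(n+\delta))}\subseteq\m^n$.
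\end{enumerate}
\end{theorem}

\begin{proof}
Let $0\neq f\in Q^{(n)}$. The ring $R/fR$ is excellent and equidimensional, so its multiplicity does not increase under localization \cite[Theorem 40.1]{Nag62}. Together with Theorem \ref{THM Izumi}, this gives
\[
n\leq n\,e(Q;R_Q)\leq e(Q;R_Q/fR_Q)\leq e(\m;R/fR)\leq C\cdot\bord_\m(f).
\]
This proves (1). Part (2) follows from (1) and Lemma \ref{Lemma CM}.
\end{proof}

The same containments hold for any proper ideal $I$, since $I^{(n)}\subseteq Q^{(n)}$ for every minimal prime $Q$ of $I$. One can also weaken the normality assumption.

\begin{corollary}
Let $(R,\m)$ be an excellent, analytically irreducible local domain of dimension at least two and multiplicity $e$. Let $C'$ be the constant of Theorem \ref{main THM} for the normalization $(R',\m')$ of $R$. Then $Q^{(eC'n)}\subseteq\ov{\m^n}$ for all primes $Q$ and all $n\geq 1$.
\end{corollary}

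\begin{proof}
The multiplicity $e(\m R';R')$ is at most $e$. By \cite{Ree61}, it is a combination with positive integer coefficients of the numbers $v(\m R')$, where $v$ ranges over the Rees valuations of $\m R'$. So $v(\m R')\leq e\leq e\,v(\m')$ for each such $v$, and hence $\m'^{\,e}\subseteq\ov{\m R'}$. If $Q'$ is a prime of $R'$ lying over $Q$, then
\[
Q^{(eC'n)}\subseteq Q'^{(eC'n)}\cap R\subseteq\ov{\m^nR'}\cap R=\ov{\m^n}. \qedhere
\]
\end{proof}

\begin{remark}
Theorem \ref{THM Izumi} also makes Izumi's inequality for products \cite{Izu85} explicit. The function $f\mapsto e(\m;R/fR)$ takes products to sums, and it is bounded below by $e\cdot\bord_\m(f)$. Hence
\[
\bord_\m(fg)\leq\frac{C}{e}\bigl(\bord_\m(f)+\bord_\m(g)\bigr)
\]
for all nonzero $f,g\in\m$.
\end{remark}

\section{Comparison with the Jacobian ideal and Examples}\label{Section Jacobian}

In this section we bound $\theta(R)$ in terms of a presentation of the completion of $R$.

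\begin{setting}\label{Jacobian setting}
Let $A$ be either a field or a complete discrete valuation ring with uniformizer $\pi$, and let $R=A[[y_1,\ldots,y_N]]/I$ be a normal domain of dimension $d\geq 2$. In the second case, we assume that $\pi\neq 0$ in $R$, and we include $y_0=\pi$ among the generators of $\m$. We let $r=d-\dim A$ and $h=N+\dim A-2$.
\end{setting}

Let $A_1$ be the completion of $A(t)$, so that $T=A_1[[y_1,\ldots,y_N]]/(I,x_3,\ldots,x_d)$. The Jacobian ideal $J_T$ is generated by the $h\times h$ minors of the Jacobian matrix of this presentation. That matrix is obtained from the Jacobian matrix of $I$ by adding the rows $(t_{i1},\ldots,t_{iN})$ for $3\leq i\leq d$.

We say that $R$ is smooth over $A$ in codimension one if the Jacobian matrix of $I$ has rank $N-r$ at every prime of $R$ of height at most one. By the Jacobian criterion, this holds when $A$ is a perfect field. It also holds when $A$ has mixed characteristic and perfect residue field, and $R/\pi R$ is reduced.

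The first part of the next proof is the classical argument with the Noether different; compare \cite{Wan94,IT16}.

\begin{theorem}\label{THM Jacobian}
Assume Setting \ref{Jacobian setting}.
\begin{enumerate}
\item We have $J_TS\subseteq\tr(D)$ for every divisorial fractional ideal $D$ of $S$. In particular, if $\m^sT\subseteq\ov{J_T}$, then $\theta(R)\leq s$.
\item If $R$ is smooth over $A$ in codimension one, then $T/J_T$ has finite length, and $\theta(R)\leq\len(T/J_T)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We start with (1). If $\dim A=1$, then $\pi$ is a parameter on $T$ by Lemma \ref{Lemma order}. A general linear change of the variables $y_1,\ldots,y_N$ over $A_1$ does not affect $J_T$. After such a change, any $N-h$ of the variables, together with $\pi$ when $\dim A=1$, form a system of parameters of $T$.

Let $\gamma=\det(\partial g_i/\partial y_j)$ be a generator of $J_T$. Here $g_1,\ldots,g_h$ are among the equations of $T$, and $j$ runs over a set $\Lambda$ of $h$ indices. The ring $P=A_1[[y_j\mid j\notin\Lambda]]$ is regular of dimension two, and $T$ is a finite $P$-algebra generated by the $y_j$ with $j\in\Lambda$. In $T\otimes_PT$ there are relations
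\[
0=g_i(y\otimes 1)-g_i(1\otimes y)=\sum_{j\in\Lambda}c_{ij}\,(y_j\otimes 1-1\otimes y_j),
\]
where $c_{ij}$ maps to $\partial g_i/\partial y_j$ under the multiplication map to $T$. By Cramer's rule, the element $\det(c_{ij})=\sum_\alpha a_\alpha\otimes b_\alpha$ annihilates the kernel of the multiplication map. Moreover, $\sum_\alpha a_\alpha b_\alpha=\gamma$.

The module $D$ has depth two, so it is free over $P$. Let $\{u_\beta\}$ be a basis, with dual basis $\{\varphi_\beta\}$, and define
\[
\psi_\beta\colon D\longrightarrow S,\qquad\psi_\beta(u)=\sum_\alpha a_\alpha\,\varphi_\beta(b_\alpha u).
\]
These maps are $T$-linear, by the annihilation property. Since $T_{\rm red}$ and $S$ have the same fraction field, $\psi_\beta$ is multiplication by some $w_\beta\in D^{-1}$. For every $u\in D$ we have $\sum_\beta\psi_\beta(u)u_\beta=\gamma u$. Thus $\gamma=\sum_\beta w_\beta u_\beta$ belongs to $\tr(D)$.

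For (2), suppose that a nonmaximal prime of $R(t)$ contains $x_3,\ldots,x_d$ and the minors that generate $J_T$. It comes from a prime $\mathfrak{P}$ of $R[t]$ of height at most $d-1$, which lies over a prime $\p\neq\m$ of $R$. Let $K$ be the residue field at $\p$, and let $z\neq 0$ be the vector over $K$ whose entries are the chosen generators of $\m$. View the last $d-2$ rows of $t$ as a linear map $\tau$.

The condition $\tau(z)=0$ has codimension $d-2$ in $\Spec K[t]$, so $\hgt\p\leq 1$. The kernel $V$ of the Jacobian matrix of $I$ at $\p$ thus has dimension $r$. When $\dim A=1$, we regard $V$ as a space of vectors whose entry of index $0$ vanishes. The vanishing of the minors says that $\tau|_V$ has rank less than $d-2$. This is impossible if $d=2$, so let $d\geq 3$.

For $a\geq d-2$, the $(d-2)\times a$ matrices that are not of full rank have codimension $a-d+3$. Hence the two conditions on $\tau$ together have codimension $r+1$ if $z\notin V$, and codimension $r$ if $z\in V$. If $A$ is a field, then $r=d$. Otherwise $r=d-1$, and $z\in V$ forces $\pi\in\p$, so that $\hgt\p=1$. In every case $\hgt\mathfrak{P}\geq d$, a contradiction. So $T/J_T$ has finite length, and the bound on $\theta(R)$ follows from (1).
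\end{proof}

\begin{remark}
Without any smoothness assumption, $\theta(R)\leq s$ whenever $\m^s$ annihilates $\operatorname{Ext}^3_S(-,-)$ on finitely generated modules. Indeed, a divisorial ideal $D$ is a second syzygy. So for every $c\in\m^s$, multiplication by $c$ on $D$ factors through a free module, and therefore $c\in\tr(D)$.
\end{remark}

\begin{corollary}\label{Coroll degree}
Let $k$ be a perfect field, and let $R=k[y_1,\ldots,y_N]/I$ be a normal domain of dimension $d\geq 2$, where $I$ is generated in degrees at most $\Delta$, with $\Delta\geq 2$. Set $C=(2N^2\Delta^N)^{\Delta^{N-d}}$. Then $P^{(Cn)}R_Q\subseteq\ov{Q^nR_Q}$ for all primes $P\subseteq Q$ and all $n\geq 1$.
\end{corollary}

\begin{proof}
Let $K$ be an algebraic closure of the residue field of $R_Q$. Let $(R',\m')$ be the localization of $R\otimes_kK$ at the kernel of the natural map to $K$; it is a normal local domain of dimension $d$. Since $k$ is perfect, $R_Q\to R'$ is a flat local map with regular closed fiber. Hence $\ord_{\m'}$ restricts to $\ord_{QR_Q}$ on $R_Q$. By going down, some prime $P'$ of $R'$ lies over $P$, and $P^{(j)}\subseteq P'^{(j)}$ for all $j$. By Theorem \ref{main THM}, it is now enough to bound the multiplicity $e$ of $R'$ and the number $\theta(R')$. After a translation, we may assume that $\m'=(y_1,\ldots,y_N)$.

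The scheme defined by $I$ has degree at most $\Delta^{N-d}$, so $e\leq\Delta^{N-d}$. The minors of size larger than $N-d$ of the Jacobian matrix of $I$ vanish in $R$. Therefore $J_T$ is generated by polynomials over $K(t)$ of degree at most $(N-d)(\Delta-1)$. If $J_T=T$, then $\theta(R')=0$. Otherwise, by Theorem \ref{THM Jacobian}, two general linear combinations $\gamma_1,\gamma_2$ of these polynomials form a system of parameters of $T$. Since $S$ is Cohen--Macaulay, B\'ezout's theorem \cite[Section 12.3]{Ful98} gives
\[
\len_T\bigl(S/(\gamma_1,\gamma_2)S\bigr)=e(\gamma_1,\gamma_2;T)\leq\Delta^{N-d}(N-d)^2(\Delta-1)^2 .
\]
This length bounds $\theta(R')$ by Theorem \ref{THM Jacobian} (1). In both cases $2\theta(R')+2\leq 2N^2\Delta^N$, and the result follows.
\end{proof}

For isolated singularities, Huneke, Katz, and Validashti \cite{HKV09} deduce from the uniform Chevalley theorem that $Q^{(cn)}\subseteq Q^n$ for a constant $c$ that is independent of $Q$. We obtain an explicit version of this result, up to integral closure.

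\begin{corollary}
Let $(R,\m)$ be a local ring of a normal variety over a perfect field, with $\dim R\geq 2$. Let $J$ be the Jacobian ideal of $R$, and assume that $\m^\lambda\subseteq J$ for some $\lambda\geq 1$. Let $C$ be as in Theorem \ref{main THM}. Then
\[
Q^{((c+\lambda C)n)}\subseteq\ov{Q^n}
\]
for all $n\geq 1$ and all primes $Q$ of height $c\geq 1$.
\end{corollary}

\begin{proof}
By a theorem of Hochster and Huneke \cite{HH02} (see also \cite{Tak06}), we have $J^{j+1}Q^{(cj)}\subseteq Q^j$ for all $j\geq 1$. Let $a=(c+\lambda C)n$ and $0\neq f\in Q^{(a)}$, and let $v$ be a discrete valuation that is nonnegative on $R$. Since $f^{cj}\in Q^{(caj)}$, we have $J^{aj+1}f^{cj}\subseteq Q^{aj}$. Applying $v$, dividing by $j$, and letting $j$ grow, we get
\[
a\,v(Q)\leq a\,v(J)+c\,v(f).
\]
By Theorem \ref{main THM}, $a\,v(J)\leq a\lambda\,v(\m)\leq\lambda C\,v(f)$. Hence $v(f)\geq n\,v(Q)$, and so $f\in\ov{Q^n}$.
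\end{proof}

We conclude with three examples. The last one shows that the constant of Theorem \ref{THMX A} has the correct order of growth.

\begin{example}
Let $R$ be a normal complex hypersurface singularity of multiplicity $e$. Then $T$ is an isolated hypersurface singularity, and the length of $T/J_T$ is its Tjurina number $\tau$. The ring $R$ need not be rational, and its singular locus may have codimension two. Theorems \ref{main THM} and \ref{THM Jacobian} give
\[
Q^{((2\tau+2)^{e-1}(n+\delta))}\subseteq\m^n
\]
for all primes $Q$ and all $n\geq 1$.
\end{example}

\begin{example}
Let $R=\ZZ_p[[x,y]]/(xy-p^N)$, with $N\geq 3$. Here $e=2$, and $\delta=1$ because the generic curve section is a node. We have $J_T=(x,y)$ and $p^N\in J_T^2$, so $\theta(R)\leq\lceil N/2\rceil$. Therefore $Q^{((N+3)(n+1))}\subseteq\m^n$ for all primes $Q$. On the other hand, $x^j$ lies in $(x,p)^{(Nj)}$ and has order $j$, so the coefficient $N+3$ cannot be lowered below $N$.
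\end{example}

\begin{example}\label{Example sharp}
Fix integers $e,s\geq 2$, and let $N=2s-2$. Define vectors in $\ZZ^2$ by
\[
u_0=(1,0),\qquad u_1=(0,1),\qquad u_{i+1}=Nu_i-u_{i-1}.
\]
Let $\sigma$ be the cone spanned by $u_0$ and $u_e$. Any two consecutive vectors $u_i$ form a basis of $\ZZ^2$. The vectors $u_0,\ldots,u_e$ generate the semigroup $\sigma\cap\ZZ^2$, and they lie on the boundary of the convex hull of its nonzero elements. Let $k$ be any field, and let $R$ be the localization of $k[\sigma\cap\ZZ^2]$ at its monomial maximal ideal. Then $R$ is a normal domain of dimension two and multiplicity $e$. Its maximal ideal is generated by the monomials $z_0,\ldots,z_e$ with exponents $u_0,\ldots,u_e$.

We claim that $\theta(R)\leq s$. Here $S=T$ is the completed semigroup ring over $k(t)$, and its class group is generated by the two monomial primes of height one. So we only need to consider divisorial ideals $D$ generated by the monomials with exponents in $w+\sigma$, where $w\in\RR^2$ is such that both boundary lines of $w+\sigma$ contain lattice points. The ideal $D^{-1}$ then corresponds to $-w+\sigma$. It follows that $z_i^s\in\tr(D)$ as soon as the translate $\ZZ^2-w$ meets $\sigma\cap(su_i-\sigma)$.

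For $i=0$ and $i=e$ this holds by the condition on the boundary lines. For $0<i<e$, choose linear coordinates in which $\sigma$ is the positive quadrant and $u_i=(1,1)$. Since $u_{i-1}+u_{i+1}=(N,N)$, the two coordinates of $u_{i-1}$ differ by at most $N$. They are not equal, because $u_{i-1}$ and $u_i$ form a basis. So $\ZZ^2-w$ contains a point whose coordinates differ by at most $N/2=s-1$. Adding a multiple of $u_i$ moves this point into the square $[0,s]^2=\sigma\cap(su_i-\sigma)$. Thus $\tr(D)$ contains $z_0^s,\ldots,z_e^s$, and the claim follows.

Now let $Q$ be the monomial prime of height one whose valuation is given by the second coordinate on $\ZZ^2$, and let $n_i$ be the second coordinate of $u_i$. The recursion gives $n_{i+1}\geq(N-1)n_i$, so $n_e\geq(2s-3)^{e-1}$. We have $z_e\in Q^{(n_e)}$. Moreover $\bord_\m(z_e)=1$, since the linear form that equals $1$ on $u_{e-1}$ and $u_e$ is at least $1$ on every $u_i$. Therefore $z_e^j$ belongs to $Q^{(jn_e)}$ but not to $\ov{\m^{j+1}}$, for every $j\geq 1$.

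Let $C_0$ be the least integer such that $P^{(C_0n)}\subseteq\ov{\m^n}$ for all primes $P$ of $R$ and all $n\geq 1$. Letting $j$ grow, and using Theorem \ref{main THM}, we obtain
\[
(2s-3)^{e-1}\leq C_0\leq(2s+2)^{e-1}.
\]
For each fixed multiplicity $e$, the ratio of these two bounds tends to $1$ as $s$ grows.
\end{example}

\begin{thebibliography}{DDGHN18}

\bibitem[BFJ14]{BFJ14}
S.~Boucksom, C.~Favre, and M.~Jonsson.
A refinement of Izumi's theorem.
In \emph{Valuation theory in interaction}, pages 55--81. Eur. Math. Soc., 2014.

\bibitem[Che43]{Che43}
C.~Chevalley.
On the theory of local rings.
\emph{Ann. of Math. (2)}, 44:690--708, 1943.

\bibitem[DDGHN18]{DDGHN}
H.~Dao, A.~De~Stefani, E.~Grifo, C.~Huneke, and L.~N\'u\~nez-Betancourt.
Symbolic powers of ideals.
In \emph{Singularities and foliations. Geometry, topology and applications}, pages 387--432. Springer, 2018.

\bibitem[DGJ22]{DGJ22}
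A.~De~Stefani, E.~Grifo, and J.~Jeffries.
A uniform Chevalley theorem for direct summands of polynomial rings in mixed characteristic.
\emph{Math. Z.}, 301, 2022.

\bibitem[Ful98]{Ful98}
W.~Fulton.
\emph{Intersection theory}.
Springer, second edition, 1998.

\bibitem[Gro68]{SGA2}
A.~Grothendieck.
\emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}.
North-Holland, 1968.

\bibitem[HH02]{HH02}
M.~Hochster and C.~Huneke.
Comparison of symbolic and ordinary powers of ideals.
\emph{Invent. Math.}, 147:349--369, 2002.

\bibitem[HKV09]{HKV09}
C.~Huneke, D.~Katz, and J.~Validashti.
Uniform equivalence of symbolic and adic topologies.
\emph{Illinois J. Math.}, 53:325--338, 2009.

\bibitem[HS06]{HS06}
C.~Huneke and I.~Swanson.
\emph{Integral closure of ideals, rings, and modules}.
Cambridge University Press, 2006.

\bibitem[IT16]{IT16}
S.~B. Iyengar and R.~Takahashi.
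Annihilation of cohomology and strong generation of module categories.
\emph{Int. Math. Res. Not. IMRN}, (2):499--535, 2016.

\bibitem[Izu85]{Izu85}
S.~Izumi.
A measure of integrity for local analytic algebras.
\emph{Publ. Res. Inst. Math. Sci.}, 21:719--735, 1985.

\bibitem[Kee03]{Kee03}
D.~S. Keeler.
Ample filters of invertible sheaves.
\emph{J. Algebra}, 259:243--283, 2003.

\bibitem[Li18]{Li18}
C.~Li.
Minimizing normalized volumes of valuations.
\emph{Math. Z.}, 289:491--513, 2018.

\bibitem[Lip69]{Lip69}
J.~Lipman.
Rational singularities, with applications to algebraic surfaces and unique factorization.
\emph{Inst. Hautes \'Etudes Sci. Publ. Math.}, 36:195--279, 1969.

\bibitem[Lip78]{Lip78}
J.~Lipman.
Desingularization of two-dimensional schemes.
\emph{Ann. of Math. (2)}, 107:151--207, 1978.

\bibitem[LP26]{LP26}
H.~Luo and T.~Polstra.
Uniform bounds of $F$-signature and effective ideal containments.
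arXiv:2611.25974, 2026.

\bibitem[Mum61]{Mum61}
D.~Mumford.
The topology of normal singularities of an algebraic surface and a criterion for simplicity.
\emph{Inst. Hautes \'Etudes Sci. Publ. Math.}, 9:5--22, 1961.

\bibitem[Nag62]{Nag62}
M.~Nagata.
\emph{Local rings}.
Interscience, 1962.

\bibitem[Pol24]{Pol24}
T.~Polstra.
Zariski--Nagata theorems for singularities and the uniform Izumi--Rees property.
Preprint, 2024.

\bibitem[Ree61]{Ree61}
D.~Rees.
Degree functions in local rings.
\emph{Proc. Cambridge Philos. Soc.}, 57:1--7, 1961.

\bibitem[Ree89]{Ree89}
D.~Rees.
Izumi's theorem.
In \emph{Commutative algebra (Berkeley, CA, 1987)}, pages 407--416. Springer, 1989.

\bibitem[Tak06]{Tak06}
S.~Takagi.
Formulas for multiplier ideals on singular varieties.
\emph{Amer. J. Math.}, 128:1345--1362, 2006.

\bibitem[Wan94]{Wan94}
H.-J. Wang.
On the Fitting ideals in free resolutions.
\emph{Michigan Math. J.}, 41:587--608, 1994.

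\end{thebibliography}

\end{document}
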